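\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\li}{\langle}
\newcommand{\ri}{\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Weak geodesics without the projection map]{Weak geodesics on prox-regular sets without the projection map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ferrera, Pouryayevali and Radmanesh which computes the viscosity subdifferential of the energy of curves in a prox-regular subset of a Riemannian manifold, and identifies the critical points with weak geodesics. Imposing the constraint at finitely many times only, we bound the resulting multipliers directly from the definition of prox-regularity, so that neither the projection map nor any curvature estimate is needed.
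\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

On a Riemannian manifold without boundary, the geodesics joining two points are the critical points of the energy, and the proof is a computation of the first variation. When the curves must stay in a closed set $S$, this computation is no longer available, since a variation of an admissible curve usually leaves $S$. Already for a smooth obstacle the geodesic equation becomes an inclusion and the acceleration may jump; see \cite{ABB,MS}.

Less regular constraints have been treated by several methods. Lipschitz obstacles are studied by nonsmooth critical point theory in \cite{LM}, and shortest curves in the sets of positive reach of Federer \cite{Federer} are shown to be $C^{1,1}$ in \cite{Lytchak}. For $p$-convex subsets of $\RR^n$, Canino \cite{Canino} defined geodesics as $W^{2,2}$ curves with normal acceleration and proved that they are the critical points of the energy.

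Prox-regular subsets of a Riemannian manifold $M$ were introduced in \cite{HP}, and their metric projection $P_S$ was studied further in \cite{PR}. On this basis, Ferrera, Pouryayevali and Radmanesh \cite[Theorem 4.1]{FPR} extended Canino's result to manifolds. They proved that the energy has a viscosity subgradient at an admissible curve $\gamma$ exactly when $\gamma$ is of class $W^{2,2}$, and that the subgradients are then the $L^2$ vector fields $\xi$ with
\[
\xi(t)+D_t\dot\gamma(t)\in N^P_S(\gamma(t))\quad\text{for almost all } t,
\]
where $N_S^P$ is the proximal normal cone. Following Canino, they make a variation admissible by composing it with $P_S$. This requires the local Lipschitz continuity and directional differentiability of $P_S$, an asymptotically sharp Lipschitz constant, and the polarity of tangent and normal cones. Their estimates also use Rauch's theorem, Hessian comparison, and a curvature bound for the differential of $\exp^{-1}$.

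We prove the same theorem without these tools. Instead of repairing the variations, we relax the constraint: a curve is required to lie in $S$ only at the times $t_i$ of a grid of step $h$. The point of doing so is easiest to see for $M=\RR^n$ and $\xi=0$. A minimizer is then a polygon with vertices $p_i\in S$, and the jump $\nu_i=(p_{i+1}-2p_i+p_{i-1})/h$ of its velocity is a proximal normal at $p_i$. The inequality that defines prox-regularity, applied to the two neighboring vertices, gives
\begin{align*}
h|\nu_i|^2&=\nu_i\cdot(p_{i+1}-p_i)+\nu_i\cdot(p_{i-1}-p_i)\\
&\le\sigma|\nu_i|\left(|p_{i+1}-p_i|^2+|p_{i-1}-p_i|^2\right).
\end{align*}
Thus each jump is bounded by a multiple of the energy of the two adjacent edges. This one bound yields both the regularity of $\gamma$ and the inclusion as $h\to0$. The converse follows from Taylor's formula in a chart. Beyond calculus, we use only elementary properties of Sobolev functions on an interval, the Hahn--Banach theorem and the duality of $L^1$ and $L^\infty$.

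Several of the devices involved are well known. Obtaining necessary conditions from discrete problems with a quadratic penalty is the method of discrete approximations \cite{Mordukhovich}, and penalizing in order to replace a subgradient by a minimum at a nearby point is standard in proximal analysis \cite{CLSW}. Time discretization is used for second order inclusions on prox-regular sets in \cite{BV}. A different relaxation, by a distance penalty, gives regularity in smooth domains in \cite{CCC}. As in \cite{Canino,FPR}, we bound the velocity first and the acceleration afterwards. Our contribution is the observation that the estimate above can replace the whole analysis of the projection.

Section \ref{sec2} contains the definitions and their expression in coordinates. In Section \ref{sec3} we bound the multipliers of the relaxed problem and construct the approximating curves. The main theorem and its consequences for weak geodesics are proved in Section \ref{sec4}.

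\section{Preliminaries and notations}\label{sec2}

We work in the setting of \cite{FPR}. Let $I=[0,1]$ and let $M$ be a smooth $n$-dimensional Riemannian manifold, not necessarily complete, with inner product $\li\cdot,\cdot\ri$, norm $\|\cdot\|$ and distance $d$. Sobolev classes of continuous curves are defined by charts, and $H^1=W^{1,2}$.

Let $S\subset M$ be closed and $p\in S$. A vector $v\in T_pM$ belongs to the proximal normal cone $N_S^P(p)$ if, for some $\sigma>0$, we have $\li v,\exp_p^{-1}q\ri\le\sigma d^2(p,q)$ for all $q\in S$ near $p$. The set $S$ is prox-regular if each of its points has a convex neighborhood $U$ and a constant $\sigma>0$ such that
\begin{equation}\label{prox}
\li v,\exp_p^{-1}q\ri\le\sigma\|v\|\,d^2(p,q)\qquad\forall\,p,q\in S\cap U,\ v\in N_S^P(p).
\end{equation}
The definition is often stated for short vectors $v$ and without the factor $\|v\|$; the two forms agree by scaling.

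From now on $S$ is closed and prox-regular, and $x,y\in S$. The admissible curves form the set
\[
\A=\left\{\gamma\in H^1(I,M):\gamma(I)\subset S,\ \gamma(0)=x,\ \gamma(1)=y\right\}.
\]
The energy functional on $L^2(I,M)$ is given by $f(\gamma)=\frac12\int_0^1\|\dot\gamma\|^2dt$ on $\A$ and by $f=+\infty$ elsewhere. A curve $\gamma\in\A$ is a \emph{weak geodesic} on $S$ if $\gamma\in W^{2,2}(I,M)$ and $D_t\dot\gamma\in N_S^P(\gamma)$ almost everywhere.

For $\gamma\in\A$, let $L^2(I,\gamma^{-1}TM)$ be the Hilbert space of square integrable vector fields along $\gamma$. The viscosity, or Fr\'echet, subdifferential $D^-f(\gamma)$ consists of the elements $\xi$ of this space for which
\begin{equation}\label{sub}
\liminf_{\|V\|_{L^2}\to0}\frac{f(\exp_\gamma V)-f(\gamma)-\li\xi,V\ri_{L^2}}{\|V\|_{L^2}}\ge0.
\end{equation}
Here $f(\exp_\gamma V)=+\infty$ unless $\exp_\gamma V$ is defined and equal to an admissible curve almost everywhere. In \cite{FPR} this condition is verified along uniformly convergent curves. The following lemma shows that the two readings agree.

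\begin{lemma}\label{uniform}
Condition \eqref{sub} holds if and only if
\begin{equation}\label{sub2}
f(\eta)-f(\gamma)\ge\li\xi,W\ri_{L^2}-o\left(\|W\|_{L^2}\right),\qquad W=\exp_\gamma^{-1}\eta,
\end{equation}
as $\eta\in\A$ tends to $\gamma$ uniformly.
\end{lemma}
\begin{proof}
Clearly \eqref{sub} implies \eqref{sub2}. If \eqref{sub} fails, there are $\varepsilon>0$ and nonzero $V_k\to0$ in $L^2$ such that $\eta_k=\exp_\gamma V_k\in\A$ and
\[
f(\eta_k)-f(\gamma)\le\li\xi,V_k\ri_{L^2}-\varepsilon\|V_k\|_{L^2}.
\]
The energies are bounded, so the functions $d(\gamma,\eta_k)$ are equicontinuous. Being at most $\|V_k\|$, they tend to zero in $L^2$, hence uniformly. The fields $W_k=\exp_\gamma^{-1}\eta_k$ satisfy $\|W_k\|\le\|V_k\|$ almost everywhere. Moreover $W_k=V_k$ outside the set $A_k=\{t:\|V_k(t)\|\ge r\}$, where $r>0$ is a lower bound for the injectivity radius along $\gamma$. The measure of $A_k$ tends to zero, and so
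\[
|\li\xi,V_k-W_k\ri_{L^2}|\le2\|\xi\|_{L^2(A_k)}\|V_k\|_{L^2}=o\left(\|V_k\|_{L^2}\right).
\]
Therefore \eqref{sub2} fails along $\eta_k$.
\end{proof}

We now pass to coordinates. Let $B$ be a small compact coordinate ball, contained in a set $U$ as in \eqref{prox} and identified with a closed ball of $\RR^n$. We write $v\cdot w$ and $|v|$ for the Euclidean product and norm, and $G(p)$ for the matrix of the metric at $p$. The letters $c,C$ denote positive constants which depend only on $B$, the metric and $S$, and may change from line to line. On $B$, the distance $d(p,q)$ is comparable to $|q-p|$, and
\begin{equation}\label{log}
\left|\exp_p^{-1}q-(q-p)\right|\le C|q-p|^2.
\end{equation}
Put $N(p)=G(p)N_S^P(p)$. By \eqref{log}, if $p\in S$ is interior to $B$, then $\nu\in N(p)$ if and only if, for some $\sigma$,
\begin{equation}\label{normal}
\nu\cdot(q-p)\le\sigma|q-p|^2\qquad\text{for all } q\in S\text{ near } p.
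\end{equation}
In the same way \eqref{prox} gives
\begin{equation}\label{prox2}
\nu\cdot(q-p)\le C|\nu|\,|q-p|^2\qquad\forall\,p,q\in S\cap B,\ \nu\in N(p).
\end{equation}

We call $J=[a,b]\subset I$, $a<b$, a \emph{coordinate interval} for $\gamma\in\A$ if $\gamma(J)$ lies in the interior of such a ball $B$. Every point of $I$ has a neighborhood in $I$ of this kind. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ refer to $\RR^n$-valued functions on $J$. Let $L(p,v)=\frac12G(p)v\cdot v$; its gradient in $p$ satisfies $|L_p(p,v)|\le C|v|^2$. The energy of $u\in H^1(J,B)$ and its first variation are
\[
E(u)=\int_JL(u,\dot u)\,dt,\qquad
E'(u)V=\int_J\left(G(u)\dot u\cdot\dot V+L_p(u,\dot u)\cdot V\right)dt.
\]
If $u$ is of class $W^{2,2}$, the formula for the Christoffel symbols reads
\begin{equation}\label{acc}
G(u)D_t\dot u=\frac{d}{dt}\big(G(u)\dot u\big)-L_p(u,\dot u).
\end{equation}

\begin{lemma}\label{taylor}
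If $u,\eta\in H^1(J,B)$ and $X=\eta-u$, then
\[
E(\eta)-E(u)\ge E'(u)X+c\|\dot X\|_2^2-C\|\dot u\|_2^2\|X\|_\infty^2.
\]
\end{lemma}
\begin{proof}
The integrand of $E(\eta)-E(u)-E'(u)X$ is
\[
L(\eta,\dot X)+\big(G(\eta)-G(u)\big)\dot u\cdot\dot X+\big(L(\eta,\dot u)-L(u,\dot u)-L_p(u,\dot u)\cdot X\big).
\]
By Taylor's formula it is at least $2c|\dot X|^2-C|X||\dot u||\dot X|-C|X|^2|\dot u|^2$. Apply Young's inequality to the middle term and integrate.
\end{proof}

Weak convergence in $H^1$ implies uniform convergence. Hence, for curves in $B$ with $u_k\rightharpoonup u$ in $H^1$, the lemma gives
\begin{equation}\label{lsc}
E(u_k)\ge E(u)+c\|\dot u_k-\dot u\|_2^2-o(1).
\end{equation}

\section{Multipliers of the relaxed constraint}\label{sec3}

Fix a ball $B$ as above and an interval $J=[a,b]$. The \emph{grid of order} $m\ge2$ consists of the times $t_i=a+ih$, $0\le i\le m$, where $h=(b-a)/m$. For $0<i<m$, let $\theta_i$ be the function which is affine between consecutive grid times, equals $1$ at $t_i$, and vanishes at the other grid times. Its support is $J_i=[t_{i-1},t_{i+1}]$.

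\begin{definition}
A pair $(\eta,\zeta)\in H^1(J,B)\times L^2(J,\RR^n)$ is stationary on the grid of order $m$ if all the points $p_i=\eta(t_i)$ belong to $S$ and there are multipliers $\nu_i\in N(p_i)$ such that
\begin{equation}\label{stat}
\int_J\zeta\cdot V\,dt-E'(\eta)V=\sum_{0<i<m}\nu_i\cdot V(t_i)\qquad\forall\,V\in H_0^1(J,\RR^n).
\end{equation}
\end{definition}

The estimate described in the introduction takes the following form. Its constant does not depend on the grid.

\begin{lemma}\label{bound}
The multipliers of a stationary pair $(\eta,\zeta)$ satisfy
\[
|\nu_i|\le C\int_{J_i}\left(|\zeta|+|\dot\eta|^2\right)dt.
\]
\end{lemma}
\begin{proof}
Denote the integral by $\mu$ and put $\lambda=\int_{J_i}|\dot\eta|\,dt$. Then $|\eta-p_i|\le\lambda$ on $J_i$, and $\lambda^2\le2h\mu$ by the Cauchy--Schwarz inequality. Taking $V=\theta_iv$, $v\in\RR^n$, in \eqref{stat}, we find
\[
\nu_i=-\int_{J_i}\dot\theta_i\,G(\eta)\dot\eta\,dt+\int_{J_i}\theta_i\big(\zeta-L_p(\eta,\dot\eta)\big)\,dt.
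\]
The second integral has norm at most $C\mu$. Replacing $G(\eta)$ by $G(p_i)$ changes the first by at most $C\lambda^2/h\le C\mu$. Thus
\[
\nu_i=G(p_i)\frac{p_{i+1}-2p_i+p_{i-1}}{h}+e,\qquad|e|\le C\mu.
\]
We take the scalar product with $G(p_i)^{-1}\nu_i$ and apply \eqref{prox2} with $q=p_{i\pm1}$:
\begin{align*}
c|\nu_i|^2&\le\frac{\nu_i\cdot(p_{i+1}-p_i)+\nu_i\cdot(p_{i-1}-p_i)}{h}+C\mu|\nu_i|\\
&\le C\left(\frac{\lambda^2}{h}+\mu\right)|\nu_i|\le C\mu|\nu_i|.\qedhere
\end{align*}
\end{proof}

Next we approximate a curve and a subgradient by stationary pairs. This step does not use prox-regularity.

\begin{lemma}\label{approx}
Let $\gamma\in\A$ and $\xi\in D^-f(\gamma)$. Let $J$ be a coordinate interval for $\gamma$ and put $\zeta=G(\gamma)\xi$ on $J$. Then there are pairs $(\eta_k,\zeta_k)$, stationary on grids of orders $m_k\to\infty$, such that $\eta_k\to\gamma$ in $H^1(J,\RR^n)$ and $\zeta_k\to\zeta$ in $L^2(J,\RR^n)$.
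\end{lemma}
\begin{proof}
Let $\CC$ be the set of curves in $H^1(J,B)$ which agree with $\gamma$ at $a$ and $b$. For $k\in\mathbb N$ and $u\in\CC$, put
\[
F_k(u)=E(u)-E(\gamma)-\int_J\zeta\cdot(u-\gamma)\,dt+k\|u-\gamma\|_2^2.
\]
Since $B$ is bounded, $F_k(u)\le0$ implies a bound on $E(u)+k\|u-\gamma\|_2^2$ which is independent of $k$ and $u$. It follows that
\begin{equation}\label{conv}
u_k\in\CC\ \text{ and }\ F_k(u_k)\le0\ \text{ for all } k\quad\Longrightarrow\quad u_k\to\gamma\ \text{ in } H^1.
\end{equation}
Indeed, such a sequence is bounded in $H^1$ and tends to $\gamma$ in $L^2$, hence weakly in $H^1$. Then $F_k(u_k)\le0$ gives $E(u_k)\le E(\gamma)+o(1)$, and \eqref{lsc} shows that the convergence is strong.

The curves of $\CC$ which lie in $S$ at the times of the grid of order $m$ form a weakly sequentially closed set containing $\gamma$. By the bound above and the lower semicontinuity \eqref{lsc}, $F_k$ has a minimizer $\eta_{k,m}$ on this set, and $F_k(\eta_{k,m})\le F_k(\gamma)=0$. For fixed $k$ and $m\to\infty$, a subsequence of $\eta_{k,m}$ converges weakly in $H^1$, and uniformly, to some $u_k\in\CC$ with $F_k(u_k)\le0$. Since $S$ is closed and the step of the grid tends to zero, $u_k(J)\subset S$.

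Extended by $\gamma$ outside $J$, the curves $u_k$ are therefore admissible, and $X_k=u_k-\gamma$ tends to zero uniformly by \eqref{conv}. By \eqref{log},
\[
\left|\li\xi,\exp_\gamma^{-1}u_k\ri_{L^2}-\int_J\zeta\cdot X_k\,dt\right|\le C\|\zeta\|_2\|X_k\|_\infty\|X_k\|_2=o\left(\|X_k\|_2\right).
\]
So \eqref{sub2} yields $0\ge F_k(u_k)\ge k\|X_k\|_2^2-o(\|X_k\|_2)$, whence $k\|X_k\|_2\to0$. Choose $m_k>k$ such that $\eta_k=\eta_{k,m_k}$ satisfies $\|\eta_k-u_k\|_2\le k^{-2}$. Then $\eta_k\to\gamma$ in $H^1$ by \eqref{conv}, and
\[
\zeta_k:=\zeta-2k(\eta_k-\gamma)\to\zeta\quad\text{in } L^2.
\]

It remains to check stationarity. Discarding finitely many $k$, we may assume that $\eta_k(J)$ is interior to $B$. For the pair $(\eta_k,\zeta_k)$, the left side of \eqref{stat} equals $-F_k'(\eta_k)V$. By minimality it is zero whenever $V$ vanishes on the grid. Applying this to $V-\sum_i\theta_iV(t_i)$, we obtain the identity \eqref{stat}, with $\nu_i$ defined by $\nu_i\cdot v=-F_k'(\eta_k)(\theta_iv)$. Finally, the function
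\[
q\mapsto F_k\big(\eta_k+\theta_i(q-p_i)\big)
\]
is smooth near $p_i=\eta_k(t_i)$ and has gradient $-\nu_i$ at $p_i$. Its restriction to $S$ has a local minimum at $p_i$, because the perturbed curve equals $q$ at $t_i$ and is unchanged at the other grid times. Taylor's formula now gives \eqref{normal}, so $\nu_i\in N(p_i)$.
\end{proof}

\section{Weak geodesics and the subdifferential of the energy functional}\label{sec4}

We can now prove the main theorem of \cite{FPR}.

\begin{theorem}\label{main}
For $\gamma\in\A$ and $\xi\in L^2(I,\gamma^{-1}TM)$ the following are equivalent:
\begin{itemize}
\item[(i)] $\xi\in D^-f(\gamma)$;
\item[(ii)] $\gamma\in W^{2,2}(I,M)$ and $\xi(t)+D_t\dot\gamma(t)\in N_S^P(\gamma(t))$ for almost all $t\in I$.
\end{itemize}
In particular, $D^-f(\gamma)$ is nonempty exactly when $\gamma\in W^{2,2}(I,M)$.
\end{theorem}
\begin{proof}
Assume (i). It is enough to prove (ii) on an arbitrary coordinate interval $J=[a,b]$. Take $\zeta$ and $(\eta_k,\zeta_k)$ from Lemma \ref{approx}, denote the grid times and the multipliers by $t_i^k$ and $\nu_i^k$, and put
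\[
\rho=|\zeta|+|\dot\gamma|^2\in L^1(J).
\]
Passing to the limit in \eqref{stat}, we have for every $V\in H_0^1(J,\RR^n)$
\begin{equation}\label{ell}
\ell(V):=\int_J\zeta\cdot V\,dt-E'(\gamma)V=\lim_{k\to\infty}\sum_i\nu_i^k\cdot V(t_i^k).
\end{equation}
The functions $|\zeta_k|+|\dot\eta_k|^2$ converge to $\rho$ in $L^1$. The intervals $J_i$ of a grid cover almost every point at most twice, and their length tends to zero. Hence Lemma \ref{bound} gives, for every continuous $\chi\ge0$ on $J$,
\begin{equation}\label{sum}
\limsup_{k\to\infty}\sum_i|\nu_i^k|\,\chi(t_i^k)\le C\int_J\rho\chi\,dt.
\end{equation}

We first prove the regularity of $\gamma$. With $\chi=|V|$ we obtain $|\ell(V)|\le C\int_J\rho|V|\,dt$. By the Hahn--Banach theorem and the duality of $L^1(\rho\,dt)$ and $L^\infty(\rho\,dt)$, there is a measurable $w:J\to\RR^n$ such that
\begin{equation}\label{w}
\ell(V)=\int_Jw\cdot V\,dt\quad\forall\,V\in H_0^1(J,\RR^n),\qquad|w|\le C\rho.
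\end{equation}
In the sense of distributions this says that
\[
\frac{d}{dt}\big(G(\gamma)\dot\gamma\big)=w-\zeta+L_p(\gamma,\dot\gamma),
\]
and the right side has norm at most $C\rho$. As $\rho\in L^1$, the velocity $\dot\gamma$ is bounded. Then $\rho\in L^2$, so $G(\gamma)\dot\gamma\in H^1$. Since $G(\gamma)^{-1}$ is Lipschitz, $\gamma$ is of class $W^{2,2}$ on $J$, and \eqref{acc} shows that $w=G(\gamma)(\xi+D_t\dot\gamma)$.

We now prove the inclusion. Let $q\in S\cap B$. Since $B$ is bounded, \eqref{prox2} at the point $p=\eta_k(t_i^k)$ implies
\[
\nu_i^k\cdot\big(q-\gamma(t_i^k)\big)\le C|\nu_i^k|\left(|q-\gamma(t_i^k)|^2+\|\eta_k-\gamma\|_\infty\right).
\]
Multiply by $\psi(t_i^k)$, where $0\le\psi\in C_c^\infty(a,b)$, sum over $i$ and let $k\to\infty$. The sums $\sum_i|\nu_i^k|$ are bounded by \eqref{sum}, so the last term disappears. Using \eqref{ell} with $V=\psi\,(q-\gamma)$ and \eqref{sum} with $\chi=\psi\,|q-\gamma|^2$, we get
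\[
\int_J\psi\;w\cdot(q-\gamma)\,dt\le C\int_J\psi\,\rho\,|q-\gamma|^2dt.
\]
As $\psi$ is arbitrary,
\[
w(t)\cdot(q-\gamma(t))\le C\rho(t)\,|q-\gamma(t)|^2
\]
for almost all $t$. Outside a single null set this holds for all $q$ in a countable dense subset of $S\cap B$, and then by continuity for all $q\in S\cap B$. By \eqref{normal}, $w(t)\in N(\gamma(t))$ almost everywhere, which proves (ii).

Conversely, assume (ii), and divide $I$ into finitely many coordinate intervals. Let $\eta\in\A$ be uniformly so close to $\gamma$ that it maps each of them into the corresponding ball, and let $W=\exp_\gamma^{-1}\eta$. The constants $K_j$ below do not depend on $\eta$. On one interval $J=[a,b]$ of the subdivision, put $X=\eta-\gamma$, $\zeta=G(\gamma)\xi$ and $w=G(\gamma)(\xi+D_t\dot\gamma)$. Integration by parts and \eqref{acc} give
\[
E'(\gamma)X=\big[G(\gamma)\dot\gamma\cdot X\big]_a^b+\int_J\zeta\cdot X\,dt-\int_Jw\cdot X\,dt.
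\]
By \eqref{prox2}, $w\cdot X\le C|w|\,|X|^2$ almost everywhere. By \eqref{log}, we may replace $X$ by $W$ in the first two terms with an error $O(\|X\|_\infty^2)$. Lemma \ref{taylor} therefore yields
\[
E(\eta)-E(\gamma)\ge\big[\li\dot\gamma,W\ri\big]_a^b+\int_J\li\xi,W\ri\,dt+c\|\dot X\|_2^2-K_1\|X\|_\infty^2.
\]
Since $\|X\|_\infty^2\le(b-a)^{-1}\|X\|_2^2+2\|X\|_2\|\dot X\|_2$, Young's inequality shows that the last two terms add up to at least $-K_2\|X\|_2^2$. Also $|X|\le C\|W\|$ pointwise. We now sum over the subdivision. The boundary terms cancel, because $\li\dot\gamma,W\ri$ is continuous on $I$ and $W(0)=W(1)=0$. Thus
\[
f(\eta)-f(\gamma)\ge\li\xi,W\ri_{L^2}-K_3\|W\|_{L^2}^2,
\]
and (i) follows from Lemma \ref{uniform}.

For the last assertion, note that (ii) holds with $\xi=-D_t\dot\gamma$ whenever $\gamma\in W^{2,2}(I,M)$.
\end{proof}

The case $\xi=0$ is the characterization of weak geodesics in \cite[Theorem 4.3]{FPR}.

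\begin{corollary}
The weak geodesics on $S$ from $x$ to $y$ are precisely the curves $\gamma\in\A$ with $0\in D^-f(\gamma)$.
\end{corollary}

The proof of Theorem \ref{main} also gives the further regularity stated in \cite[Proposition 4.4]{FPR}.

\begin{proposition}
Every weak geodesic $\gamma$ on $S$ belongs to $W^{2,\infty}(I,M)$, and $\|\dot\gamma\|$ is constant.
\end{proposition}
\begin{proof}
For $\xi=0$, the bound in \eqref{w} reads $|G(\gamma)D_t\dot\gamma|\le C|\dot\gamma|^2$ on each coordinate interval. Since $\dot\gamma$ is continuous, the first claim follows. For the second we argue as in \cite{Canino,FPR}. Let $0<t<1$ and $v\in N_S^P(\gamma(t))$. Then $\li v,\exp_{\gamma(t)}^{-1}\gamma(t+s)\ri\le O(s^2)$ for small $s$ of either sign, and so $\li v,\dot\gamma(t)\ri=0$. Taking $v=D_t\dot\gamma(t)$, we see that the absolutely continuous function $\|\dot\gamma\|^2$ has derivative zero almost everywhere.
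\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB}
S. B. Alexander, I. D. Berg and R. L. Bishop, \emph{The Riemannian obstacle problem}, Illinois J. Math. \textbf{31} (1987), 167--184.

\bibitem{BV}
F. Bernicot and J. Venel, \emph{Existence of solutions for second-order differential inclusions involving proximal normal cones}, arXiv:1006.2292.

\bibitem{Canino}
A. Canino, \emph{On $p$-convex sets and geodesics}, J. Differential Equations \textbf{75} (1988), 118--157.

\bibitem{CCC}
P. Cannarsa, R. Capuani and P. Cardaliaguet, \emph{$C^{1,1}$-smoothness of constrained solutions in the calculus of variations with application to mean field games}, arXiv:1806.08966.

\bibitem{CLSW}
F. H. Clarke, Yu. S. Ledyaev, R. J. Stern and P. R. Wolenski, \emph{Nonsmooth Analysis and Control Theory}, Graduate Texts in Mathematics 178, Springer, New York, 1998.

\bibitem{Federer}
H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93} (1959), 418--491.

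\bibitem{FPR}
J. Ferrera, M. R. Pouryayevali and H. Radmanesh, \emph{Weak geodesics on prox-regular subsets of Riemannian manifolds}, ESAIM Control Optim. Calc. Var. \textbf{31} (2025), Paper No. 49. References in the text are to the arXiv preprint, first posted in May 2022.

\bibitem{HP}
S. Hosseini and M. R. Pouryayevali, \emph{On the metric projection onto prox-regular subsets of Riemannian manifolds}, Proc. Amer. Math. Soc. \textbf{141} (2013), 233--244.

\bibitem{LM}
S. Lancelotti and M. Marzocchi, \emph{Lagrangian systems with Lipschitz obstacle on manifolds}, Topol. Methods Nonlinear Anal. \textbf{27} (2006), 229--253.

\bibitem{Lytchak}
A. Lytchak, \emph{Almost convex subsets}, Geom. Dedicata \textbf{115} (2005), 201--218.

\bibitem{MS}
A. Marino and D. Scolozzi, \emph{Geodetiche con ostacolo}, Boll. Un. Mat. Ital. B \textbf{2} (1983), 1--31.

\bibitem{Mordukhovich}
B. S. Mordukhovich, \emph{Discrete approximations and refined Euler--Lagrange conditions for nonconvex differential inclusions}, SIAM J. Control Optim. \textbf{33} (1995), 882--915.

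\bibitem{PR}
M. R. Pouryayevali and H. Radmanesh, \emph{Minimizing curves in prox-regular subsets of Riemannian manifolds}, Set-Valued Var. Anal. \textbf{30} (2022).

\end{thebibliography}
\end{document}
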